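\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OM}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\apprh}{\mathscr{A}_{\alpha,N}}
\newcommand{\lamf}{\Lambda_f}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Growth of the Bergman kernel: a short proof]
{A short proof of the growth estimates for the Bergman kernel near an infinite-type point}
\author{Claude}
\date{Autonomous unpublished manuscript}

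\begin{abstract}
We give a short, elementary proof of Bharali's optimal diagonal estimates for the Bergman
kernel of a radial model domain in $\C^2$ near a boundary point of infinite type. The lower
bound is read off from an explicit embedding of the domain into a bidisc. No localization
principle is needed, and no integral has to be estimated. The proof also shows that the lower
bound holds at every point of the domain, with the best possible constant, and without the
growth and flatness conditions of the original theorem.
\end{abstract}
\maketitle

\section{Statement of Results}\label{S:intro}

The basic models for a pseudoconvex domain in $\C^2$ near a boundary point of infinite type are
the domains
\[
\OM_F \ := \ \{(z,w)\in\C^2:\im w>F(z)\},
\]
where $F$ is subharmonic and vanishes to infinite order at $0$. Let $K_F(z,w)$ be the Bergman
kernel of $\OM_F$, restricted to the diagonal. For radial $F$ satisfying a growth condition at
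infinity and a flatness condition at $0$, Bharali \cite{Bh10} found the exact rate at which
$K_F$ blows up at the origin. This note has two aims:
\begin{itemize}
\item to prove his theorem using only calculus and the extremal property of the Bergman
kernel; and
\item to show that the lower bound, which has been the harder half of the theorem, requires
neither of the two conditions.
\end{itemize}

For finite-type domains in $\C^2$, sharp estimates go back to McNeal \cite{Mc} and to Nagel
{\em et al.}\ \cite{NRSW}, among others. Kim and Lee \cite{KL} treated a class of convex
infinite-type domains. The lower bound in \cite{Bh10} is obtained in three steps. The problem
is first localized by means of a bounded realization of $\OM_F$ and a theorem of Ohsawa
\cite{Oh}. A doubling lemma is then derived from the flatness condition. Finally, the norm of a
test function is estimated by splitting an integral into three ranges. In \cite{Bh20}, Bharali
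removed the growth condition, using a localization theorem of Chen {\em et al.}\ \cite{CKO},
and relaxed the flatness condition. Jaiswal \cite{Ja1} carried the same scheme over to
generalized decoupled domains in $\C^n$. Exact boundary limits at exponentially flat points
have been computed by scaling; see \cite{KL,Ja2} and the recent work of Shimogai \cite{Sh}.

We work under the following hypothesis:
\[
(\dagger)\quad\begin{cases}
\ \text{$F$ is a $\mathcal{C}^\infty$-smooth subharmonic function on $\C$, with $F(0)=0$;}\\
\ \text{$F$ is radial, say $F(z)=f(|z|)$; and}\\
\ \text{$\partial\OM_F$ is not Levi-flat around the origin.}
\end{cases}
\]
The Levi form of $\partial\OM_F$ is a positive multiple of $\Delta F$, so the last clause says
that $\Delta F$ does not vanish identically on any disc centred at $0$. We write $\D(a;r)$ for
the open disc with centre $a$ and radius $r$. The following proposition replaces all three of
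the steps described above.

\begin{proposition}\label{P:embed}
Let $F$ satisfy $(\dagger)$. Then:
\begin{enumerate}
\item[1)] $f$ is a strictly increasing bijection of $[0,\infty)$ onto itself.
\item[2)] Given $(z_0,w_0)\in\OM_F$, put $t:=\im w_0$. There is an injective holomorphic map
\[
\Psi:\OM_F\longrightarrow\D\big(0;f^{-1}(t)\big)\times\D(0;2t)
\]
whose complex Jacobian determinant equals $1$ at $(z_0,w_0)$.
\end{enumerate}
\end{proposition}

Following \cite{Bh10}, we set $\lamf(0):=0$ and $\lamf(x):=-1/\log f(x)$ for $0<x<f^{-1}(1)$.
For $\alpha>0$ and $N\in\mathbb{Z}_+$, we consider the approach region
\[
\apprh \ := \ \Big\{(z,w)\in\OM_F:\sqrt{|z|^2+|\re w|^2}<\alpha(\im w)^{1/N}\Big\}.
\]

\begin{theorem}\label{T:main}
Let $F$ satisfy $(\dagger)$ and vanish to infinite order at $0$.
\begin{enumerate}
\item[1)] The function $f$ is strictly increasing on $[0,\infty)$.
\item[2)] Suppose there are constants $B,p,\eps_0>0$ and a continuous function
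$\chi:[0,\eps_0]\to\mathbb{R}$ such that
\begin{equation}\label{E:flat}
B^{-1}\chi\leq\lamf\leq B\chi \ \text{ on $[0,\eps_0]$},\qquad
\chi^p \text{ is convex on $(0,\eps_0)$}.
\end{equation}
Put $C_0:=1/(4\pi^2)$ and $C_1:=16(2B^2)^{2p}/\pi^2$. Then, for every $\alpha>0$ and
$N\in\mathbb{Z}_+$, there is a constant $H_{N,\alpha}>0$ such that
\begin{equation}\label{E:main}
\frac{C_0}{(\im w)^2\,[f^{-1}(\im w)]^2} \ \leq \ K_F(z,w) \ \leq \
\frac{C_1}{(\im w)^2\,[f^{-1}(\im w)]^2}
\end{equation}
for all $(z,w)\in\apprh$ with $\im w<H_{N,\alpha}$.
\item[3)] The left-hand inequality in \eqref{E:main} holds at every point of $\OM_F$, whether
or not \eqref{E:flat} is satisfied.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{Bh10}. There, it is also assumed that
$F(z)\geq C|z|^\eta$ for large $|z|$, and Part~(3) is obtained only under \eqref{E:flat} and
for small $\im w$. The following example, which is not needed for the proof, shows that $C_0$
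cannot be improved.

\begin{example}
Let $F$ satisfy $(\dagger)$ and equal $\exp(-1/|z|^\beta)$ near $0$, where $\beta>0$. Then
\eqref{E:flat} holds with $\chi(x)=x^\beta$, $B=1$ and $p=1/\beta$, and
$f^{-1}(t)=(\log(1/t))^{-1/\beta}$ for small $t$. For $0<\lambda<1$, the domain $\OM_F$
contains the product $\D(0;f^{-1}(\lambda t))\times\{\im w>\lambda t\}$. Comparing kernels
gives
\[
K_F(0,it) \ \leq \ \frac{1}{\pi[f^{-1}(\lambda t)]^2}\cdot\frac{1}{4\pi(1-\lambda)^2t^2}.
\]
Here $f^{-1}(\lambda t)/f^{-1}(t)\to1$ as $t\to0^+$, and $\lambda$ may be taken arbitrarily
small. In view of Part~(3), we conclude that $t^2[f^{-1}(t)]^2K_F(0,it)\to1/(4\pi^2)$. For
limits of this kind, compare \cite{KL,Ja2}.
\end{example}

\begin{remark}
The proof uses \eqref{E:flat} only to find a $\theta\in(0,1)$ such that
$f(\theta x)\leq f(x)/2$ for small $x$. Any such $\theta$ yields Part~(2), with
$C_1=16/(\pi\theta)^2$. The doubling condition on $\lamf$ in \cite{Bh20} amounts to the
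stronger inequality $f(\theta x)\leq f(x)^2$, so the kernel estimates of that paper follow as
well.
\end{remark}

Proposition~\ref{P:embed} is proved in Section~\ref{S:embed}. In Section~\ref{S:prelim} we
relate the method to earlier ideas and prove one lemma, which is needed only for the upper
bound. Section~\ref{S:proof} completes the proof of Theorem~\ref{T:main}.

\section{The proof of Proposition~\ref{P:embed}}\label{S:embed}

By the divergence theorem,
\[
2\pi rf'(r) \ = \ \int_{|z|<r}\Delta F\,dA\qquad\forall r>0.
\]
It follows from $(\dagger)$ that $rf'(r)$ is positive and non-decreasing on $(0,\infty)$. In
other words, $f(r)$ is a strictly increasing convex function of $\log r$. A convex function
lies above its tangent lines. Hence, for each $R>0$, with $c:=Rf'(R)>0$, we have
\begin{equation}\label{E:tangent}
f(r) \ \geq \ f(R)+c\log(r/R)\qquad\forall r>0.
\end{equation}
In particular, $f(r)\to\infty$ as $r\to\infty$. Since $f(0)=0$, Part~(1) follows. It follows
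too that $\im w>0$ on $\OM_F$.

Now fix $(z_0,w_0)\in\OM_F$. Let $t:=\im w_0$, $R:=f^{-1}(t)$ and $c:=Rf'(R)$, and define
\[
\Psi(z,w) \ := \ \left(z\,e^{i(w-w_0)/c},\ \ 2it\,\frac{w-w_0}{w-\overline{w}_0}\right).
\]
Let $(z,w)\in\OM_F$. If $z\neq0$, then \eqref{E:tangent} gives $\im w>t+c\log(|z|/R)$, that is,
\[
\big|z\,e^{i(w-w_0)/c}\big| \ = \ |z|\,e^{-(\im w-t)/c} \ < \ R.
\]
This inequality is trivial if $z=0$. The second component of $\Psi$ has modulus less than $2t$,
because $w$ and $w_0$ both lie in the upper half-plane. Thus $\Psi$ maps $\OM_F$ into
$\D(0;R)\times\D(0;2t)$. It is injective, since its second component determines $w$, and its
first component then determines $z$. Finally, its Jacobian matrix is triangular, with
determinant
\begin{equation}\label{E:jac}
\Jac_\C\Psi(z,w) \ = \ e^{i(w-w_0)/c}\,\frac{(2it)^2}{(w-\overline{w}_0)^2},
\end{equation}
and this equals $1$ when $w=w_0$. This proves Part~(2).\qed

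\section{Preliminary remarks and a lemma}\label{S:prelim}

The only property of the Bergman kernel that the proof requires is the extremal formula
\begin{equation}\label{E:extremal}
K_F(z_0,w_0) \ = \ \sup\left\{\frac{|\phi(z_0,w_0)|^2}{\|\phi\|^2}:
\phi\in A^2(\OM_F),\ \phi\not\equiv0\right\},
\end{equation}
where $A^2(\OM_F)$ is the space of square-integrable holomorphic functions on $\OM_F$ and
$\|\cdot\|$ is its norm.

For the lower bound, we shall take $\phi=\Jac_\C\Psi$. When $w_0=it$, the rational factor in
\eqref{E:jac} is exactly the test function of \cite{Bh10}. The new ingredient is the
exponential factor, whose rate $1/c$ is adapted to the point. It makes $\phi$ square-integrable
on all of $\OM_F$ and turns $\|\phi\|^2$ into the volume of a subset of a known bidisc.

The ideas behind this choice have precedents. Trapping a domain in a product of planar domains
by means of supporting hyperplanes is a standard device for convex and $\C$-convex domains; see
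\cite{NPZ}. Convexity in logarithmic coordinates is the classical tool for Reinhardt domains;
see, for instance, \cite{Zw}. The first component of $\Psi$ is the analogue of the bounded
monomial attached to a supporting line in that theory. We also point out that Part~(3) could be
deduced from the sharp Ohsawa--Takegoshi theorem of B{\l}ocki \cite{Bl} and Guan--Zhou
\cite{GZ}, by extending from the slice $w=w_0$. None of these results is used here.

For the upper bound, we inscribe a bidisc in $\OM_F$, as in \cite{Bh10}. Its size is supplied
by the next lemma, a form of Bharali's observation in \cite{Bh20} that \eqref{E:flat} implies
a doubling condition.

\begin{lemma}\label{L:double}
Let $F$ satisfy $(\dagger)$ and \eqref{E:flat}, and put $\theta:=(2B^2)^{-p}$. Then
$f(\theta x)\leq f(x)^2$ for $0<x\leq\eps_0$.
\end{lemma}

\begin{proof}
The inequalities in \eqref{E:flat} force $\chi\geq0$, $\chi(0)=0$ and $B\geq1$. So
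$0<\theta<1$, and convexity gives $\chi(\theta x)^p\leq\theta\chi(x)^p$. Therefore
\[
\lamf(\theta x) \ \leq \ B\theta^{1/p}\chi(x) \ \leq \ B^2\theta^{1/p}\lamf(x) \ = \
\tfrac12\lamf(x).
\]
Since $f=\exp(-1/\lamf)$ on $(0,\eps_0]$, this is the required inequality.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

Part~(1) is contained in Proposition~\ref{P:embed}. For the rest of the proof, let
$(z_0,w_0)\in\OM_F$, and write $t:=\im w_0$ and $R:=f^{-1}(t)$.

We begin with the lower bound. Let $\Psi$ be the map given by Proposition~\ref{P:embed}, and
let $\phi:=\Jac_\C\Psi$. Then $\phi$ is holomorphic on $\OM_F$ and $\phi(z_0,w_0)=1$. As $\Psi$
is injective and has real Jacobian $|\phi|^2$, the change-of-variables formula gives
\[
\|\phi\|^2 \ = \ \vol\big(\Psi(\OM_F)\big) \ \leq \ \pi R^2\cdot\pi(2t)^2.
\]
By \eqref{E:extremal}, $K_F(z_0,w_0)\geq1/(4\pi^2t^2R^2)$. This proves Part~(3), and with it
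the left-hand inequality in Part~(2).

For the upper bound, assume \eqref{E:flat}, let $\theta$ be as in Lemma~\ref{L:double}, and fix
$\alpha$ and $N$. Since $f(x)=o(x^N)$ as $x\to0^+$, we can choose $\delta\in(0,\eps_0]$ such
that
\[
f(x)\leq\tfrac12\quad\text{and}\quad\alpha f(x)^{1/N}\leq\tfrac12\theta x
\qquad\forall x\in(0,\delta].
\]
Set $H_{N,\alpha}:=f(\delta)$. If $(z_0,w_0)\in\apprh$ and $t<H_{N,\alpha}$, then $R<\delta$.
Our choice of $\delta$ and Lemma~\ref{L:double} then give
\[
|z_0| \ < \ \alpha t^{1/N} \ \leq \ \theta R/2
\qquad\text{and}\qquad
f(\theta R) \ \leq \ t^2 \ \leq \ t/2.
\]
Thus, on the bidisc $P:=\D(z_0;\theta R/2)\times\D(w_0;t/2)$, we have
$f(|z|)<f(\theta R)\leq t/2<\im w$. This means that $P\subset\OM_F$. By the sub-mean-value
inequality, $|\phi(z_0,w_0)|^2\leq\|\phi\|^2/\vol(P)$ for every $\phi\in A^2(\OM_F)$. Hence, by
\eqref{E:extremal},
\[
K_F(z_0,w_0) \ \leq \ \frac{1}{\vol(P)} \ = \ \frac{16}{\pi^2\theta^2t^2R^2} \ = \
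\frac{C_1}{t^2R^2}.
\]
This completes the proof of Part~(2), and of the theorem.\qed

\end{document}
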